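\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pen}{\mathcal{P}}

\title{Cut Pairs and Non-Rigid CAT(0) Knot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C Mooney showed that the group of a connected sum of two non-trivial torus knots
admits uncountably many CAT(0) boundaries. We give a short, self-contained proof.
It locates the block boundaries by means of cut pairs, and so needs no analysis
of paths in the boundary.
\end{abstract}

\maketitle

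\section{Introduction}

Suppose that a group $G$ acts \textit{geometrically} (properly, cocompactly and
isometrically) on a proper CAT(0) space $X$. The space $\partial X$ of asymptote
classes of geodesic rays, with the cone topology, is then a \textit{CAT(0)
boundary} of $G$. The group is \textit{rigid} when all of its CAT(0) boundaries
are homeomorphic.

Rigid CAT(0) groups include the word hyperbolic ones, their products with free
abelian groups (P\,L Bowers and K Ruane \cite{BR}), and those with isolated flats
(C Hruska \cite{Hr}). The first non-rigid group was found by C Croke and B Kleiner
\cite{CK}, and J Wilson \cite{Wi} showed that its boundaries are uncountable in
number. C Mooney \cite{Mo} then found the same behavior among knot groups.

\begin{ThmOne}[Mooney]
Let $K$ be a connected sum of two non-trivial torus knots. Then the CAT(0)
boundaries of $\pi_1(S^3-K)$ fall into uncountably many homeomorphism classes.
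\end{ThmOne}

The purpose of this article is to give a simpler proof. Like Mooney, we build a
space $X_\theta$ for each $0<\theta<\pi/2$ and show that no two of these spaces
have homeomorphic boundaries. The simplification comes from the splitting of the
knot group over a meridian. The axes of the conjugates of the meridian separate
$X_\theta$, and their pairs of endpoints turn out to be exactly the \textit{cut
pairs} of $\partial X_\theta$, that is, the two-point sets with disconnected
complement. A homeomorphism must preserve cut pairs, and this quickly forces it to
preserve everything needed to measure $\theta$.

We assume only textbook facts about CAT(0) spaces, torus knots and hyperbolic
$2$--orbifolds, stated in Sections \ref{sec:prelim} and \ref{sec:knots}. No result
of \cite{CK}, \cite{Wi} or \cite{Mo} is used.

\section{The Earlier Proofs}

We first recall the existing argument, to make clear which ideas we inherit.
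The spaces of \cite{CK} are unions of \textit{blocks}, each the product of a tree
with a line, which meet along planes called \textit{walls}. The line factors of
adjacent blocks make an angle $\theta$. The boundary of a block is a suspension,
whose suspension points are called \textit{poles}. The angle is recovered in two
stages.

The first stage shows that homeomorphisms respect the boundaries of blocks and
walls. Croke and Kleiner do this by studying itineraries of rays, determining
local path components, and proving that the block boundaries make up the only
dense ``safe path component''. For knot groups, Mooney \cite{Mo} glues two torus
knot complexes along a meridian, whose lifts he calls \textit{joint lines}. To fit
the resulting space to this scheme, he introduces a second family of blocks, a
second nerve and a second kind of itinerary. His later generalization \cite{Mo2}
of \cite{CK} also proceeds through safe paths. Theorems A and B below replace this
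whole stage.

The second stage begins with the observation \cite[Lemma 9]{CK} that the poles of
adjacent blocks accumulate on entire latitudes of a block boundary. Wilson
iterates this to mark off multiples of $\theta$ on the boundary of a wall, and then
treats rational and irrational values of $\theta/\pi$ separately (see the account
at the end of \cite{Mo}). Theorem C and the induction in Theorem D are our versions
of these ideas. We finish with the classical count for a rotation number, which
handles all angles at once.

The principle that cut pairs in a boundary encode splittings over two-ended
subgroups is due to B Bowditch \cite{Bo} for hyperbolic groups and to P Papasoglu
and E Swenson \cite{PS} for CAT(0) groups. Theorems A and B are an elementary
instance of it, which we prove directly. The step in Theorem A where a Cantor set
is closed up to a circle is familiar from decomposition spaces of line patterns
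\cite{CM}. Skewed actions like those of Section \ref{sec:knots} are standard for
Seifert manifolds \cite{Le}. K Schreve and E Stark \cite{SS} use such actions, and
also cut pairs alongside local path components, to study graphs embedded in
related boundaries.

\section{Block Structures with Strips}

\subsection{Preliminaries}
\label{sec:prelim}
The following facts about a proper CAT(0) space $X$ can be found in
\cite[II.1.4, II.2.5, II.2.14, II.8.11]{BH}.
\begin{enumerate}
\item[(F1)] Local geodesics are geodesics.
\item[(F2)] If $C\subset X$ is closed and convex, then $\partial C$ is a closed
subspace of $\partial X$. A ray which starts in $C$ and stays within bounded
distance of $C$ lies in $C$.
\item[(F3)] The union of all lines with the same ends as a given line is a closed
convex subspace $Y\times\R$, in which these lines are the sets $\{y\}\times\R$.
\item[(F4)] The boundary of $Y\times\R$ is the suspension of $\partial Y$.
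\end{enumerate}
We write points of this suspension as $(\xi,u)$ with $\xi\in\partial Y$ and
$u\in[-1,1]$. The \textit{height} $u$ is the velocity in the $\R$--direction of a
unit speed ray ending at the point, and it is a continuous function on the
suspension. The two points of height $\pm1$ are the \textit{poles}, and
$\{\xi\}\times[-1,1]$ is the \textit{suspension arc} over $\xi$.

\subsection{Blocks and Strips}
Fix $0<\theta<\pi/2$. Let $\Lambda$ be a Cantor set in the circle at infinity of a
hyperbolic plane of any constant curvature, and let $F$ be its convex hull. The
components of the complement of $\Lambda$ in the circle are called \textit{gaps}.
The line joining the two ends of a gap is a \textit{side} of $F$.

A \textit{block} is a product $B=F\times\R$. Its \textit{walls} are the Euclidean
planes $\ell\times\R$, where $\ell$ is a side of $F$. Each wall is equipped with a
bi-infinite, evenly spaced family of parallel \textit{joint lines}, which make
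angle $\theta$ with the $\R$--direction.

\begin{definition}
A block structure of angle $\theta$ on a proper CAT(0) space $X$ is a
decomposition of $X$ as a tree of spaces with the following properties.
\begin{enumerate}
\item The vertices correspond to blocks and the edges to flat strips
$\R\times[0,1]$. All of these are closed and convex in $X$.
\item Each strip is attached along its two boundary lines to joint lines of the
two blocks which it joins.
\item Exactly one strip is attached to each joint line.
\end{enumerate}
\end{definition}

For the rest of this section $X$ has such a structure. Since the underlying graph
is a tree, we have:
\begin{equation}
\label{eq:gate}
\text{If a strip $S$ joins $B$ to $B^*$, then every path from $B$ to $S\cup B^*$
meets the joint line $B\cap S$.}
\end{equation}
For the same reason, the midline $m$ of $S$ divides $X$ into two closed
\textit{halves} $H$ and $H^*$ with $H\cap H^*=m$. We call the two-point set
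$\partial S=\partial m\subset\partial X$ a \textit{joint pair}.

\begin{lemma}
\label{le:halves}
The halves are convex, $\partial H\cup\partial H^*=\partial X$, and
$\partial H\cap\partial H^*=\partial S$.
\end{lemma}

\begin{proof}
A geodesic which leaves the convex set $m$ cannot return to it. So the halves are
convex, and a ray starting on $m$ stays in one of them. If it ends in
$\partial H\cap\partial H^*$, then by (F2) it lies in $H\cap H^*=m$.
\end{proof}

\begin{corollary}
\label{co:meet}
\leavevmode
\begin{enumerate}
\item The boundaries of two distinct blocks share at most two points. If a strip
$S$ joins the blocks, the shared set is $\partial S$.
\item A joint pair contained in $\partial B$ is the pair of ends of a joint line
of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the lemma to a strip between the two blocks. For (2), suppose that
$\partial S\subset\partial B$ and that $S$ is not attached to $B$. Some strip $S_0$
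attached to $B$ has $B$ and $S$ in opposite halves, so $\partial S=\partial S_0$.
\end{proof}

A ray \textit{crosses} a strip if it runs from one boundary line of the strip to
the other. A ray which starts in a block $B$ and crosses no strip attached to $B$
stays within distance $1$ of $B$, and so lies in $B$ by (F2).

\begin{lemma}
\label{le:dense}
The union of the block boundaries is dense in $\partial X$.
\end{lemma}

\begin{proof}
Let $\rho$ be a ray starting in a block. If it crosses only finitely many strips,
then it ends in a block boundary. Otherwise, let $S$ be the $n$th strip it crosses.
It leaves $S$ at a joint line $\gamma$ of some wall $W$. Let $D$ be a half-plane of
$W$ bounded by $\gamma$. By \eqref{eq:gate}, $S\cup D$ is convex, and so it is a
Euclidean half-plane. Follow $\rho$ across $S$ and then continue straight on in
$D$. By (F1) the result is a geodesic ray $\rho_n$. It ends in $\partial W$ and
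agrees with $\rho$ on $[0,n]$, so $\rho_n(\infty)\to\rho(\infty)$.
\end{proof}

\subsection{Coordinates on the Boundary of a Wall}
Let $W=\ell\times\R$ be a wall of $B$. The circle $\partial W$ is the union of the
suspension arcs of $\partial B$ over the two ends of $\ell$. Identify it with
$\R/2\pi\Z$ by Euclidean angle, so that the joint lines end at $0$ and $\pi$ and the
poles are $\theta$ and $\theta+\pi$. For $k\in\Z$ put
\[
	E_k(W)=\{k\theta,\;k\theta+\pi\}\subset\partial W.
\]
Thus $E_1(W)$ is the pair of poles of $B$, while $E_0(W)$ is a joint pair with one
point in the interior of each of the two suspension arcs. Distinct gaps of a Cantor
set have no common end, so the boundaries of distinct walls of $B$ meet only at the
poles. By Corollary \ref{co:meet}(2), $E_0(W)$ is therefore the only joint pair in
$\partial W$.

\section{CAT(0) Spaces for Knot Groups}
\label{sec:knots}

\subsection{Torus Knots}
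Let $\Gamma$ be the group of a non-trivial torus knot and let $\omega\in\Gamma$ be
a meridian. We use the following classical description \cite{BZ,Sc}. The group
$\Gamma$ is torsion-free. The knot exterior is Seifert fibered over a disk $O$ with
two cone points of coprime orders $p,q\ge2$. The regular fiber $\tau$ is central,
and $\Gamma/\langle\tau\rangle$ is the orbifold group of $O$. A fiber in the boundary
torus is a parallel of the knot with linking number $\pm pq$. Hence $\omega$
projects to the boundary loop of $O$, and the abelianization
$\lambda:\Gamma\to\Z$ with $\lambda(\omega)=1$ has $\lambda(\tau)=\pm pq\ne0$.

Since $\chi(O)=1/p+1/q-1<0$, the orbifold $O$ has a hyperbolic metric with geodesic
boundary \cite[Chapter 13]{Th}. Its universal cover $F$ is the convex hull of a
Cantor set. The group $\Gamma$ permutes the sides of $F$ transitively. One side
$\ell$ is the axis of $\omega$, and its stabilizer is $\langle\omega,\tau\rangle$.

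Given $0<\theta<\pi/2$, rescale $F$ so that $\omega$ translates $\ell$ by
$\sin\theta$, and let $\Gamma$ act on $F\times\R$ by
\[
	g(y,t)=\bigl(gy,\;t+\lambda(g)\cos\theta\bigr).
\]
This action is geometric, because $\Gamma/\langle\tau\rangle$ acts geometrically on
$F$ and $\tau$ is a non-trivial translation of the $\R$ factor. It is free because
$\Gamma$ is torsion-free. So the quotient $M$ is a compact nonpositively curved
space with fundamental group $\Gamma$.

On the wall $\ell\times\R$, the meridian $\omega$ is a unit translation at angle
$\theta$ to the $\R$--direction. Choose an axis $\gamma$ of $\omega$ in this wall,
and take its $\Gamma$--translates as the joint lines. Those in $\ell\times\R$ are
the lines $\tau^n\gamma$, which are distinct, parallel and evenly spaced. Thus
$F\times\R$ is a block, and its joint lines are the lifts of a simple closed
geodesic $\overline\gamma\subset M$ of length $1$ representing $\omega$.

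\subsection{Connected Sums}

\begin{prop}
\label{prop:spaces}
Let $G$ be the group of a connected sum $K_-\#K_+$ of non-trivial torus knots. For
each $0<\theta<\pi/2$, the group $G$ acts geometrically on a proper CAT(0) space
$X_\theta$ with a block structure of angle $\theta$.
\end{prop}

\begin{proof}
By van Kampen's theorem, $G$ is the amalgam of the two torus knot groups which
identifies suitably oriented meridians $\omega_-$ and $\omega_+$. Construct $M_\pm$
and $\overline\gamma_\pm$ as above. Join $M_-$ to $M_+$ by the flat annulus
$(\R/\Z)\times[0,1]$, attaching its boundary circles isometrically to the oriented
loops $\overline\gamma_-$ and $\overline\gamma_+$. The result is compact and has
fundamental group $G$.

Gluing along compact locally convex subspaces preserves nonpositive curvature
\cite[II.11.6]{BH}, so the universal cover $X_\theta$ is CAT(0) by the
Cartan--Hadamard theorem \cite[II.4.1]{BH}. The three pieces are locally convex, so
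they lift to convex copies of their universal covers \cite[II.4.14]{BH}. These are
the blocks and strips, and they are arranged according to the Bass--Serre tree of
the amalgam.
\end{proof}

\section{The Main Theorem}

In this section $X$ and $X'$ are spaces with block structures of angles $\theta$
and $\theta'$.

\subsection{Cut Pairs}

\begin{ThmA}
Let $P$ be a two-point subset of $\partial X$ and let $B$ be a block.
\begin{enumerate}
\item $\partial B-P$ is disconnected iff $P$ is the pair of poles of $B$.
\item Every continuous map $f:\partial X-P\to\{0,1\}$ is constant on $\partial B-P$.
\item $P$ is a cut pair of $\partial X$ iff it is a joint pair.
\end{enumerate}
\end{ThmA}

\begin{proof}
(1) Write $\partial B$ as the suspension of the Cantor set $\Lambda$. Removing both
poles leaves the disconnected space $\Lambda\times(-1,1)$. Suppose instead that some
pole is not in $P$. That pole, together with all the open suspension arcs which
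miss $P$, forms a connected subset of $\partial B-P$. This subset is dense, since at
most two arcs were omitted and $\Lambda$ has no isolated points. So $\partial B-P$
is connected.

(2) By (1) we may assume that $P$ is the pair of poles of $B$. Then $f$ is constant
on each open suspension arc, and so induces a continuous map
$\overline f:\Lambda\to\{0,1\}$. Let $\xi$ and $\eta$ be the ends of a gap, let $W$
be the corresponding wall, and let $B^*$ be the block at the other end of a strip
attached to $W$. By Corollary \ref{co:meet}(1),
$\partial B^*\cap\partial B=E_0(W)$. So the connected set $\partial B^*$ misses $P$
and meets the open suspension arcs over both $\xi$ and $\eta$. Hence
$\overline f(\xi)=\overline f(\eta)$.

Extend $\overline f$ over each gap by its value at the ends of that gap. The
extension is locally constant: if a point of a gap is close to $\zeta\in\Lambda$,
then some end of that gap is closer still. Since the circle is connected,
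$\overline f$ is constant.

(3) Joint pairs are cut pairs by Lemma \ref{le:halves}. Suppose that $P$ is not a
joint pair, and let $f:\partial X-P\to\{0,1\}$ be continuous. By (2), $f$ takes a
single value on each block boundary. The boundaries of adjacent blocks share a
joint pair, hence a point outside $P$, so all these values agree. By Lemma
\ref{le:dense}, $f$ is constant on a dense subset of the open set $\partial X-P$.
So $f$ is constant.
\end{proof}

\begin{ThmB}
Let $h:\partial X\to\partial X'$ be a homeomorphism. There is a bijection
$W\mapsto W'$ from the walls of $X$ to the walls of $X'$ such that
\[
	h(\partial W)=\partial W',\qquad h(E_0(W))=E_0(W'),\qquad h(E_1(W))=E_1(W').
\]
\end{ThmB}

\begin{proof}
By Theorem A(3), $h$ and $h^{-1}$ take joint pairs to joint pairs. Let $B$ be a
block of $X$ and put $A=h(\partial B)$. We first show that $A$ is a block boundary.

Let $S$ be a strip of $X'$. By Lemma \ref{le:halves} and Theorem A(2), applied with
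$P=h^{-1}(\partial S)$, the set $A$ lies in the boundary of one of the halves
determined by $S$. Being infinite, it does not lie in the boundaries of both.
Orient the corresponding edge of the tree of $X'$ toward the half whose boundary
contains $A$.

The set $A$ contains two distinct joint pairs. So there is a finite subtree $T_0$
such that the boundaries of its blocks together contain at least three points of
$A$. Every edge outside $T_0$ points toward $T_0$, for otherwise these three points
would lie in the boundaries of both of its halves. Since $T_0$ has more vertices
than edges, it has a vertex out of which no edge points. Let $B'$ be the
corresponding block. By (F2), a ray from a point of $B'$ to a point of $A$ stays in
every half which contains $B'$. It therefore crosses no strip, and so lies in $B'$.
Thus $h(\partial B)\subset\partial B'$.

In the same way $h^{-1}(\partial B')\subset\partial B''$ for some block $B''$ of
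$X$. Then $\partial B\subset\partial B''$, so $B''=B$ by Corollary
\ref{co:meet}(1). Hence $h(\partial B)=\partial B'$.

A simple closed curve in the suspension of a Cantor set is the union of two
suspension arcs. So by Corollary \ref{co:meet}(2), the boundaries of the walls of a
block are exactly the simple closed curves in its boundary which contain a joint
pair. It follows that $h$ and $h^{-1}$ take wall boundaries to wall boundaries.
Distinct walls have distinct boundaries, so this defines the bijection. Finally,
$h$ respects $E_0$ because it is the only joint pair in the boundary of the wall,
and $h$ respects $E_1$ by Theorem A(1).
\end{proof}

\subsection{Recovering the Angle}
For a wall $W$ and $j\in\{0,1\}$, let $\Pen_j(W)$ be the set of walls $V$ with
$E_j(V)=E_j(W)$. The next theorem says that taking a closure over this family
reflects $E_k(W)$ across $E_j(W)$.

\begin{ThmC}
For every wall $W$, every $j\in\{0,1\}$ and every $k\in\Z$,
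\[
	\partial W\cap\overline{\bigcup_{V\in\Pen_j(W)}E_k(V)}
	\;=\;E_k(W)\cup E_{2j-k}(W).
\]
\end{ThmC}

\begin{proof}
Let $Y\times\R$ be the union of the lines with ends $E_j(W)$, as in (F3). Each
$V\in\Pen_j(W)$ is a union of such lines, so $V=L_V\times\R$ for a geodesic line
$L_V\subset Y$. We measure heights in $\partial(Y\times\R)$. Put
$c=\cos((k-j)\theta)$. For every $V\in\Pen_j(W)$, the two points of $E_k(V)$ lie over
the ends of $L_V$ and have heights $c$ and $-c$. On the other hand, the set of all
points of $\partial W$ with height $\pm c$ is
\[
	\{s : s-j\theta\equiv\pm(k-j)\theta \pmod \pi\}=E_k(W)\cup E_{2j-k}(W).
\]
Height is continuous on the closed set $\partial(Y\times\R)$, so the left side of
the theorem is contained in the right.

For the other inclusion, let $\xi$ be either end of $L_W$. It is enough to find
walls $V_n\in\Pen_j(W)$ such that both ends of $L_{V_n}$ converge to $\xi$. For then
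the points of $E_k(V_n)$ converge to $(\xi,c)$ and $(\xi,-c)$.

Suppose $j=1$, and let $F\times\R$ be the block containing $W$. All its walls belong
to $\Pen_1(W)$. Since $\xi$ lies in the Cantor set $\partial F$, there is a sequence
of gaps shrinking to $\xi$. Take the corresponding walls.

Suppose $j=0$. Choose joint lines $\{y_n\}\times\R$ of $W$, for $n\ge0$, with
$y_n\to\xi$ along $L_W$. Let $V_n$ be the wall at the other end of the strip attached
to $\{y_n\}\times\R$. The two boundary lines of a strip have the same ends, so
$V_n\in\Pen_0(W)$. By \eqref{eq:gate}, every geodesic in $Y$ from $y_0$ to a point of
$L_{V_n}$ begins with the segment $[y_0,y_n]$. Passing to the limit, so do the rays
from $y_0$ to the two ends of $L_{V_n}$. Hence these ends converge to $\xi$.
\end{proof}

\begin{ThmD}
If $\partial X$ and $\partial X'$ are homeomorphic, then $\theta=\theta'$.
\end{ThmD}

\begin{proof}
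Let $h$ and $W\mapsto W'$ be as in Theorem B. We claim that for all $k\in\Z$,
\begin{equation}
\label{eq:marks}
	h(E_k(W))=E_k(W')\quad\text{for every wall }W.
\end{equation}
Theorem B gives this for $k=0,1$. In particular the bijection takes $\Pen_j(W)$ onto
$\Pen_j(W')$. If \eqref{eq:marks} holds for $k$, then Theorem C gives
\[
	h\bigl(E_k(W)\cup E_{2j-k}(W)\bigr)=E_k(W')\cup E_{2j-k}(W')\qquad(j=0,1).
\]
In each union the two antipodal pairs are either equal or disjoint, and by counting
points the same alternative holds on both sides. In either case \eqref{eq:marks}
follows for $2j-k$. So we may pass from $k$ to $-k$ and to $2-k$, and hence to
$k\pm2$. This proves the claim.

Now fix a wall $W$. The four points of $E_0(W)\cup E_1(W)$ cut $\partial W$ into four
arcs, each of length $\theta$ or $\pi-\theta$. Let $I$ be one of them, taken to
include its endpoint in $E_0(W)$ but not its endpoint in $E_1(W)$, and let $\alpha$
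be its length. Choose a new angular coordinate in which $I=[0,\alpha)$. In this
coordinate $E_k(W)=\{k\alpha,k\alpha+\pi\}$. So $E_k(W)$ meets $I$ exactly when the
interval $((k-1)\alpha,k\alpha]$ contains a multiple of $\pi$. Such an interval
contains at most one multiple, and therefore
\[
	\#\{\,1\le k\le n : E_k(W)\cap I\ne\emptyset\,\}=\lfloor n\alpha/\pi\rfloor .
\]
By \eqref{eq:marks}, $h(I)$ is an arc of the same kind in $\partial W'$, and it has
the same count for every $n$. Dividing by $n$ and letting $n\to\infty$, we see that
$I$ and $h(I)$ have the same length. Taking $\alpha=\theta$ gives $\theta=\theta'$ or
$\theta=\pi-\theta'$. Both angles are acute, so $\theta=\theta'$.
\end{proof}

\begin{ThmOne}[Mooney]
Let $K$ be a connected sum of two non-trivial torus knots. Then the CAT(0)
boundaries of $\pi_1(S^3-K)$ fall into uncountably many homeomorphism classes.
\end{ThmOne}

\begin{proof}
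By Proposition \ref{prop:spaces}, $\partial X_\theta$ is a CAT(0) boundary of the
group for every $0<\theta<\pi/2$. By Theorem D, no two of these boundaries are
homeomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} B\,H Bowditch, \textit{Cut points and canonical splittings of
hyperbolic groups}, Acta Math. 180 (1998) 145--186.

\bibitem{BR} P\,L Bowers, K Ruane, \textit{Boundaries of nonpositively curved groups
of the form $G\times\Z^n$}, Glasgow Math. J. 38 (1996) 177--189.

\bibitem{BH} M\,R Bridson, A Haefliger, \textit{Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer (1999).

\bibitem{BZ} G Burde, H Zieschang, \textit{Knots}, second edition, de Gruyter (2003).

\bibitem{CM} C\,H Cashen, N Macura, \textit{Line patterns in free groups},
Geom. Topol. 15 (2011) 1419--1475.

\bibitem{CK} C\,B Croke, B Kleiner, \textit{Spaces with nonpositive curvature and
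their ideal boundaries}, Topology 39 (2000) 549--556.

\bibitem{Hr} G\,C Hruska, \textit{Geometric invariants of spaces with isolated
flats}, Topology 44 (2005) 441--458.

\bibitem{Le} B Leeb, \textit{3--manifolds with(out) metrics of nonpositive
curvature}, Invent. Math. 122 (1995) 277--289.

\bibitem{Mo} C Mooney, \textit{Examples of non-rigid CAT(0) groups from the category
of knot groups}, Algebr. Geom. Topol. 8 (2008) 1667--1690.

\bibitem{Mo2} C Mooney, \textit{Generalizing the Croke--Kleiner construction},
arXiv:0807.4745.

\bibitem{PS} P Papasoglu, E Swenson, \textit{Boundaries and JSJ decompositions of
CAT(0)--groups}, Geom. Funct. Anal. 19 (2009) 558--590.

\bibitem{SS} K Schreve, E Stark, \textit{Nonplanar graphs in boundaries of CAT(0)
groups}, arXiv:1807.02439.

\bibitem{Sc} P Scott, \textit{The geometries of 3--manifolds}, Bull. London Math.
Soc. 15 (1983) 401--487.

\bibitem{Th} W\,P Thurston, \textit{The geometry and topology of three-manifolds},
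Princeton lecture notes (1980).

\bibitem{Wi} J\,M Wilson, \textit{A CAT(0) group with uncountably many distinct
boundaries}, J. Group Theory 8 (2005) 229--238.

\end{thebibliography}

\end{document}
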